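\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\stat}{\mathrm{stat}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Sharp finite-sample guarantees for predictive model choice\\ under local stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kley, Preu\ss{} and Fryzlewicz choose between stationary and locally stationary autoregressive forecasts on a validation set, and bound the probability that the test set reverses the choice. We determine the optimal exponent in this bound under their assumptions on the process. For fixed maximal order and horizon the exponent is of order $\min\{m\Delta^2,(m\Delta)^{1/(1+2d)}\}$, where $m$ is the size of the validation set, $\Delta$ is the gap between the best forecasts of the two classes and $d$ describes the tails. The length of the estimation window does not enter it. We prove a matching lower bound and show that neither term in our condition on $\Delta$ can be dropped. A second bound is uniform in the horizon and allows the model order to be as large as the window length, up to logarithmic factors, when the validation set is at least as long as the window. As a side result, the uniform rate for the localised Yule--Walker estimator of order up to $P$ is improved by a factor $P$.
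\end{abstract}

\textbf{MSC2020 subject classifications:} Primary 62M20; secondary 62M10, 60E15.

\section{Introduction}

Forecasters often decide between two models by holding back the most recent data and keeping the model that would have predicted them better. This is useful only if the winner is likely to remain the winner afterwards. For time series the question is delicate. Both models are refitted as data arrive, the fitted coefficients depend on the observations they are applied to, and the law of the process may drift.

\citet{KPF}, henceforth KPF, studied the question for locally stationary processes in the sense of \citet{Dah} and \citet{RSP}. Autoregressions fitted to the whole past compete with autoregressions fitted to the last $N$ observations, and the comparison is made on $m$ held-back values. Theorem~3.1 of KPF bounds the probability that the next $m$ values favour the other class. For sub-Gaussian data the bound decays like $\exp(-cm^{1/7})+m\exp(-cN^{1/5})$, and their Remark~3.4 raises the two powers to $1/4$ and $1/3$ when the other parameters are fixed. The theorem requires every stationary candidate to be separated in risk from every local one. The horizon can grow only logarithmically, and the model order only like $\min\{m^{3/17},N^{2/17}\}$.

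This paper has the following objectives:
\begin{itemize}
\item To find the optimal exponent for fixed order and horizon. For sub-Gaussian data and a fixed gap the answer is $\exp(-cm^{1/2})$, whatever the value of $N$ above a constant. We identify the dependence on the gap and on the tails, and prove a matching lower bound.
\item To remove the restrictions. Only the best candidates of the two classes need to be separated, the horizon is arbitrary, and the order may reach $\min\{N,\sqrt{mN}\}$ up to logarithmic factors.
\end{itemize}

We now turn to related work. We know of no earlier improvement of the guarantee of KPF. Limit theory for out-of-sample comparisons with estimated parameters was developed by \citet{West} and \citet{GW}. Under local stationarity, \citet{RSP} obtain minimax rates for autoregressive prediction of fixed order, \citet{DZ} treat autoregressive approximations of slowly diverging order, and \citet{DW} predict through banded covariance matrices. For stationary processes, \citet{IW} derive exact second-order asymptotics when a fitted autoregression predicts the realisation it was fitted to. Their orders stay below the square root of the sample size. Our approximation is coarser than theirs, but it is non-asymptotic and passes that threshold.

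Several ideas in the proofs are borrowed. We use the Bernstein inequality of \citet{MPR} and the blocking and coupling technique described by \citet{Rio}. Sample autocovariance matrices are controlled through their symbols, as in \citet{XW}. The decay of inverse covariance matrices goes back to \citet{CT} and \citet{DMS}, and was applied to autoregressive approximation by \citet{DZ}. Our dyadic decomposition follows the Rademacher--Menshov argument and the construction of the Young integral. The use of one long excursion in the lower bound is in the spirit of an example of \citet{Ada}. No result of KPF is used in the proofs.

Section~\ref{sec:ex} gives a motivating example. Section~\ref{sec:main} recalls the procedure and states the guarantees and the lower bound. Section~\ref{sec:YW} concerns the localised Yule--Walker estimator, and Section~\ref{sec:con} concludes. All proofs are in Appendices~\ref{app:main}--\ref{app:conc}.

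\section{Motivating example}\label{sec:ex}

Consider $X_{t,T}=a(t/T)X_{t-1,T}+Z_t$ with standard Gaussian innovations and a smooth function $a$ with $\sup|a|<1$. We forecast one step ahead with orders $0$ and $1$. Let $\gamma_0(u)=1/(1-a(u)^2)$, and let $\bar a$ be the average of $a$ over $[0,1]$ with weight $\gamma_0$. As $T$ grows and $N/T\to0$, the best local forecast has population risk tending to $1$. The best stationary forecast has population risk
\[
1+\gamma_0(1)\min\{a(1)^2,(\bar a-a(1))^2\}.
\]
Unless $a(1)\in\{0,\bar a\}$, the two classes are separated, and a plain comparison of their errors should be reliable. Yet both classes contain the forecast of order $0$, so the smallest gap over all pairs of candidates is zero and the theorem of KPF does not apply. Their Section~4 shows the effect: for one such model the tabulated gap is $0$, while validation and test set agree in more than $99\%$ of the runs at the largest sample size.

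The example also suggests, heuristically, how a gap $\Delta$ can be overturned. Ordinary fluctuations do so with probability about $\exp(-cm\Delta^2)$. Alternatively, geometric mixing and tails $\exp(-|x|^{1/d})$ permit a run of $\ell$ values of size $\ell^d$ with probability about $e^{-\ell}$. Such a run suffices once $\ell^{1+2d}$ exceeds a multiple of $m\Delta$. We shall prove that, for fixed order and horizon, no mechanism is cheaper than these two.

\section{The procedure and its performance guarantee}\label{sec:main}

\subsection{Description of the procedure}

We write $X_t$ for $X_{t,T}$. Fix $\delta\ge0$ and integers $m,h\ge1$ with $3m+h\le T$. This inequality makes precise the convention of KPF that the held-back sets are small compared with the sample. Let $\cP$ be a set of non-negative integers with $P:=\max\cP\ge1$. Let $\cN$ be a non-empty subset of $\{P+1,\dots,T-2m-h+1\}$ and put $N_0:=\min\cN$.

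\textbf{Step 1.} Let $M_j:=\{T+(j-3)m+1,\dots,T+(j-2)m\}$. The sets $M_1$ and $M_2$ are used for validation and $M_3$ is the test set.

\textbf{Step 2.} For an origin $t$, an order $p$ and a window length $N$, compute
\[
\hat\gamma_k(t):=\frac1N\sum_{l=t-N+k+1}^{t}X_{l-k}X_l,\qquad
\hat a^{(p)}_N(t):=\big(\hat\gamma_{|i-j|}(t)\big)_{i,j\le p}^{-1}\,\big(\hat\gamma_1(t),\dots,\hat\gamma_p(t)\big)'.
\]
The matrix is invertible unless all observations in the window vanish, in which case we put $\hat a^{(p)}_N(t)=0$.

\textbf{Step 3.} Iterate the fitted autoregression $h$ times to obtain the forecast $\hat X_{t+h}$, which is $0$ if $p=0$. The local candidates are the pairs $(p,N)\in\cP\times\cN$. The stationary candidates $(p,*)$, $p\in\cP$, use $N=t$. For each candidate let
\[
\hat R_j(p,N):=\frac1m\sum_{t+h\in M_j}(X_{t+h}-\hat X_{t+h})^2 .
\]

\textbf{Step 4.} In each class select a minimiser of $\hat R_1$. Denote the errors of the two selected candidates on $M_j$ by $\hat R_j^\stat$ and $\hat R_j^\loc$.

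\textbf{Step 5.} The set $M_j$ favours the local class if $\hat R_j^\stat\ge(1+\delta)\hat R_j^\loc$, and the stationary class otherwise. Return the selected candidate of the class favoured by $M_2$.

We denote by $\cE$ the event that $M_2$ and $M_3$ favour different classes.

\subsection{Performance guarantees}

The array $(X_{t,T})_{t\in\mathbb Z,T\ge1}$ is centred throughout and satisfies Assumptions~1--5 of KPF, which we recall.

\begin{assumption}
There is a local spectral density $f$ such that $\gamma_k(u):=\int_{-\pi}^\pi e^{ik\lambda}f(u,\lambda)\,d\lambda$ satisfies $|\Cov(X_{t,T},X_{t-k,T})-\gamma_k(t/T)|\le C_{\rm ls}/T$ for all $t,k,T$.
\end{assumption}
\begin{assumption}
The strong mixing coefficients satisfy $\alpha(k)\le K\rho^{-k}$, uniformly in $T$, for some $\rho>1$.
\end{assumption}
\begin{assumption}
$0<m_f\le f\le M_f$.
\end{assumption}
\begin{assumption}
$f$ is continuously differentiable in $u$ and $|\partial f/\partial u|\le M_f'$.
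\end{assumption}
\begin{assumption}
For some $d\ge1/2$ and all $k\ge2$, $\E|X_{t,T}|^k\le c_0^{k-2}(k!)^d\,\mathrm{Var}(X_{t,T})$.
\end{assumption}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the constants in these assumptions. Their values may change from line to line.

For $\theta\in(0,1]$, carry out Steps 2 and 3 with $\theta^{-1}\int_{1-\theta}^1\gamma_k(u)\,du$ in place of $\hat\gamma_k(t)$, and apply the resulting forecast to a stationary process with autocovariances $\gamma_k(1)$. Its mean squared error is the population risk. We denote it by $R(p,N)$ if $\theta=N/T$ and by $R(p,*)$ if $\theta=1$. The gap between the classes is
\[
\Delta:=\Big|\frac{R^\stat}{1+\delta}-R^\loc\Big|,\qquad
R^\stat:=\min_{p\in\cP}R(p,*),\qquad R^\loc:=\min_{p\in\cP,\,N\in\cN}R(p,N).
\]
KPF instead use a quantity $q(\delta)$ that takes the smallest gap over all pairs of candidates. Their population risks differ from ours by at most $CM_f'(m+h)/T$, by the argument for \eqref{eq:bias} below. Hence $q(\delta)/(1+\delta)\le\Delta+CM_f'(m+h)/T$. Section~\ref{sec:ex} shows that there is no converse inequality.

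The first result has constants that are free of the order and the horizon. Put
\[
\Lambda:=P\log^8(eP),\qquad n:=\min\{N_0,\sqrt{mN_0}\},\qquad \nu:=\min\{m,n/\Lambda\}.
\]

\begin{thm}\label{thm:gen}
Under Assumptions 1--5, if $\Delta\ge CM_f'\,m/T$, then
\[
\IP(\cE)\le C|\cP||\cN|\Big[\exp(-cm\Delta^2)+m^2P\exp\big(-c(\nu\Delta)^{1/(1+2d)}\big)\Big].
\]
\end{thm}

Suppose that $\Delta$ is bounded away from zero and $m/T\to0$. Then $\IP(\cE)\to0$, for any horizons, as soon as $\log^{1+2d}T=o(m)$ and $P\log^{9+2d}T=o(n)$. The procedure is only defined for $P<N_0$, so for $m\ge N_0$ this is the whole range of orders up to logarithmic factors. If $N_0\ge m\Lambda^2$, then $\nu=m$ and the exponents do not depend on the order.

For fixed order and horizon, the window length disappears from the bound altogether.

\begin{thm}\label{thm:fix}
Under Assumptions 1--5, with $c$ and $C$ depending also on $P$ and $h$, if
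\begin{equation}\label{eq:cond}
\Delta\ge C\Big(M_f'\frac mT+\frac1{N_0}\Big),
\end{equation}
then
\[
\IP(\cE)\le C|\cP||\cN|\exp\Big(-c\min\big\{m\Delta^2,(m\Delta)^{1/(1+2d)}\big\}\Big).
\]
\end{thm}

When the gap is small the two sets may disagree, but then little is lost by following either.

\begin{cor}\label{cor:regret}
Let $0<\varepsilon\le1$ satisfy the condition imposed on $\Delta$ in Theorem~\ref{thm:gen} or in Theorem~\ref{thm:fix}. Outside an event whose probability obeys the bound of that theorem with $\varepsilon$ in place of $\Delta$, the returned forecast has test error at most $(1+\delta)(\min\hat R_3+\varepsilon)$. The minimum is over all candidates of both classes.
\end{cor}

\subsection{Sharpness in a simple special case}

Theorem~\ref{thm:fix} cannot be improved, even with one candidate in each class.

\begin{thm}\label{thm:low}
Let $d\ge1/2$, $h=1$, $\cP=\{1\}$, $\cN=\{N\}$ and $N\le T/4$. There are values of the constants in Assumptions 1--5, and constants $B,c,C>0$, all depending only on $d$, for which the following holds.
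\begin{itemize}
\item[(i)] Whenever $B(m^{-1/2}+N^{-1}+m/T)\le\Delta\le1/B$, there are a process satisfying Assumptions 1--5 and a $\delta\ge0$ with gap $\Delta$ and
\[
\IP(\cE)\ge c\exp\Big(-C\min\big\{m\Delta^2,(m\Delta)^{1/(1+2d)}\big\}\Big).
\]
\item[(ii)] If $m/T\to0$ and $m^{-1/2}+N^{-1}=o(m/T)$, there are such a process and values of $\delta$ with $\Delta\asymp m/T$ and $\IP(\cE)\to1$.
\item[(iii)] If $N\ge B$ is fixed, $m\to\infty$ and $m^{3/2}=o(T)$, there are such a process and a $\delta$ with $\Delta=(N-1)/N^2$ and $\IP(\cE)\to1/2$.
\end{itemize}
\end{thm}

In (ii) and (iii) we have $m\Delta^2\to\infty$. Hence neither term of \eqref{eq:cond} can be dropped.

\section{Analysis of the localised Yule--Walker estimator}\label{sec:YW}

Let $\bar a^{(p)}_N(t)$ be defined like $\hat a^{(p)}_N(t)$, with each $\hat\gamma_k(t)$ replaced by its expectation. Let $|\cdot|_2$ be the Euclidean norm.

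\begin{thm}\label{thm:YW}
Let Assumptions 1--5 hold, let $1\le p<N\le t\le T$ and $x\ge1$, and put $\varepsilon:=\sqrt{px/N}+px^{1+2d}/N$. If $\varepsilon\log(ep)\le c$, then
\[
\IP\big(|\hat a^{(p)}_N(t)-\bar a^{(p)}_N(t)|_2>C\varepsilon\big)\le Cpe^{-x}.
\]
In particular, if $P=P_T$ and $N=N_T\le T$ satisfy $P\log^{1+4d}T=o(N)$, then almost surely
\[
\max_{p\le P}\max_{N\le t\le T}|\hat a^{(p)}_N(t)-\bar a^{(p)}_N(t)|_2=O\big(\sqrt{P\log T/N}\big).
\]
\end{thm}

Corollary~6.2 of KPF has $P^{3/2}$ in place of $P^{1/2}$ and requires $P=o(N^{(1+2d)/(4+6d)})$. The new rate is the analogue, for non-stationary mixing arrays, of the rate that \citet{XW} obtain for banded autocovariance matrices of stationary processes under physical dependence.

\section{Conclusion}\label{sec:con}

For fixed order and horizon, we have found the optimal exponent in the guarantee of KPF and, up to constants, the range of gaps in which it holds. The window length matters only through the estimation penalty $1/N_0$. The guarantee also extends to all horizons and to orders close to the window length.

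One question remains open. For growing $P$ and $N_0<m\Lambda^2$, we do not know whether $\nu$ can be replaced by $m$ in Theorem~\ref{thm:gen} once $\Delta$ is well above $P/N_0$. We have not optimised the power of the logarithm in $\Lambda$. Unlike those of KPF, our constants are not given explicitly.

\appendix
\section{Proofs of the main results}\label{app:main}

\subsection{Outlook and notation}

The upper bounds reduce to a statement about one candidate, Proposition~\ref{prop:one}. Its proof uses deterministic facts about the forecast filter (Appendix~\ref{app:filter}) and concentration inequalities (Appendix~\ref{app:conc}). Those two appendices use only the notation introduced here and in Section~\ref{sec:dec}.

We write $\|\cdot\|_r$ for the norm of $L^r(\IP)$. Assumptions 1, 3 and 5 give $\|X_t\|_r\le Cr^d$ for $r\ge2$. Davydov's inequality then gives $|\Cov(X_t,X_{t-k})|\le Ce^{-c|k|}$. Letting $T\to\infty$ in Assumption~1 shows that $\gamma_k(u)$ is real and $|\gamma_k(u)|\le Ce^{-c|k|}$.

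A sequence $(y_k)$ is identified with the function $y(z)=\sum_ky_kz^k$ on the unit circle, whose supremum norm is $\|y\|_\infty$. Thus $|y_k|\le|y|_2\le\|y\|_\infty$. The operator $\Pi$ keeps the terms with $1\le k\le p$, while $[\cdot]_{<h}$ and $[\cdot]_{\ge h}$ keep those with $k<h$ and $k\ge h$. For a function $g$ such that $\Gamma:=(g_{i-j})_{i,j\le p}$ is invertible, let $\phi$ be the polynomial of degree at most $p$ with
\[
\phi(0)=1,\qquad \Pi(g\phi)=0 .
\]
These are the Yule--Walker equations. With the power series $\psi:=1/\phi$, define
\[
W(g):=\phi\,[\psi]_{<h}=1-\phi\,[\psi]_{\ge h}.
\]
This depends only on $g_k$ for $|k|\le p$, and $W(g)-1$ is supported on $h\le j<h+p$. Continue $(X_s)_{s\le t}$ by the recursion defined by $\phi$. Since $W(g)$ is $\phi$ times a polynomial of degree less than $h$, it annihilates the continued sequence at time $t+h$. Hence the error of the iterated forecast is $\langle W(g)\rangle_t$, where
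\[
\langle y\rangle_t:=\sum_jy_jX_{t+h-j}.
\]

\subsection{Proofs of Theorems \ref{thm:gen} and \ref{thm:fix} and of Corollary \ref{cor:regret}}

\begin{prop}\label{prop:one}
Fix a candidate and $j\in\{1,2,3\}$, and let $0<\varepsilon\le1$.
\begin{itemize}
\item[(i)] If $\varepsilon\ge CM_f'm/T$, then
$\IP(|\hat R_j-R|>\varepsilon)\le Ce^{-cm\varepsilon^2}+Cm^2Pe^{-c(\nu\varepsilon)^{1/(1+2d)}}$.
\item[(ii)] With constants depending also on $P$ and $h$, if $\varepsilon\ge C(M_f'm/T+1/N_0)$, then
$\IP(|\hat R_j-R|>\varepsilon)\le C\exp(-c\min\{m\varepsilon^2,(m\varepsilon)^{1/(1+2d)}\})$.
\end{itemize}
\end{prop}

There are at most $6|\cP||\cN|$ pairs of a candidate and a set. Suppose that $|\hat R_j-R|\le\varepsilon$ for all of them. The candidate selected in a class then has population risk within $2\varepsilon$ of the class minimum. Therefore $|\hat R_j^\stat-R^\stat|\le3\varepsilon$ and $|\hat R_j^\loc-R^\loc|\le3\varepsilon$ for $j=2,3$. If $6\varepsilon<\Delta$, both sets favour the class indicated by the sign of $R^\stat/(1+\delta)-R^\loc$. Since $\Delta\le C$ by Lemma~\ref{lem:W}(i), the theorems follow with $\varepsilon=c\Delta$.

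On the same event, the returned candidate has
\[
\hat R_2\le(1+\delta)\min\{\hat R_2^\stat,\hat R_2^\loc\}\le(1+\delta)(\min\hat R_3+4\varepsilon)
\]
and $\hat R_3\le\hat R_2+2\varepsilon$. Replacing $\varepsilon$ by $\varepsilon/6$ proves the corollary.\qed

\subsection{A decomposition of the empirical error}\label{sec:dec}

Fix a candidate and a set $M_j$. Sums over $t$ run over the $m$ origins with $t+h\in M_j$. Let $I_t$ be the window at origin $t$ and $N_t=|I_t|\ge N_0$. Let $\bar g_t$ have coefficients $\E\hat\gamma_{|k|}(t)$ for $|k|<N_t$ and $0$ otherwise. Let $g_\theta$ have coefficients $\theta^{-1}\int_{1-\theta}^1\gamma_k(u)\,du$, where $\theta$ is the value that defines $R$. We assume $N_0\ge C$, which will hold in both applications, so that Lemmas~\ref{lem:G} and~\ref{lem:W} apply. Put
\begin{gather*}
\eta_t:=\sum_{|k|\le p}\big(\hat\gamma_{|k|}(t)-\E\hat\gamma_{|k|}(t)\big)z^k,\qquad w_t:=W(\bar g_t),\qquad e_t:=\langle w_t\rangle_t,\\
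u_t:=W(\bar g_t+\eta_t)-w_t,\qquad \dot u_t:=DW(\bar g_t)[\eta_t],
\end{gather*}
where $DW$ is the derivative of $W$. For $h\le i<h+p$, let $b_{t,i}:=\E(e_tX_{t+h-i})$ and $\xi_{t,i}:=e_tX_{t+h-i}-b_{t,i}$. By Lemma~\ref{lem:W}(i), $|w_{t,i}|+|b_{t,i}|\le Ce^{-ci}$. The forecast error is $e_t+\langle u_t\rangle_t$, so $\hat R_j-R=\mathsf B+\mathsf L+\mathsf Q$, where
\begin{align*}
\mathsf B&:=\frac1m\sum_t\E e_t^2-R,\qquad\qquad
\mathsf L:=\frac1m\sum_t\big(e_t^2-\E e_t^2+2b_t\cdot\dot u_t\big),\\
\mathsf Q&:=\frac1m\sum_t\big(2b_t\cdot(u_t-\dot u_t)+2u_t\cdot\xi_t+\langle u_t\rangle_t^2\big).
\end{align*}
For $p=0$ we have $w_t=1$ and $u_t=\dot u_t=0$.

\emph{The term $\mathsf B$.} We have $|t+h-T|\le2m$ and $w_t$ decays exponentially. By Assumptions 1 and 4, replacing the covariances in $\E e_t^2$ by $\gamma_k(1)$ therefore costs at most $C(1+M_f'm)/T$. Next, move from $\bar g_t$ to $g_\theta$ along a line segment and integrate the derivative of the risk. By Lemmas~\ref{lem:G} and~\ref{lem:W}(ii), this costs at most $Ce^{-ch}(1/N_0+M_f'(m+h)/T)$. Hence
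\begin{equation}\label{eq:bias}
|\mathsf B|\le C(M_f'm/T+1/N_0).
\end{equation}

\emph{The term $\mathsf L$.} Expand $e_t^2$ and apply Lemma~\ref{lem:MPR}(ii) to each pair of lags. For every interval $J$ of origins this gives
\begin{equation}\label{eq:esq}
\Big\|\sum_{t\in J}(e_t^2-\E e_t^2)\Big\|_r\le C\big(\sqrt{|J|r}+r^{1+2d}\big).
\end{equation}
By Lemma~\ref{lem:W}(ii), $b_t\cdot\dot u_t=\sum_k\beta_{t,k}\eta_{t,k}$ with non-random $|\beta_{t,k}|\le Ce^{-c|k|}$. Put $m':=\max\{m,\min_tN_t\}$. Then
\[
\frac1m\sum_tb_t\cdot\dot u_t=\sum_{k=0}^p\sum_sc_{k,s}\big(X_sX_{s-k}-\E X_sX_{s-k}\big),\qquad |c_{k,s}|\le Ce^{-ck}/m',
\]
and $s$ ranges over an interval of length at most $2m'$. Indeed, for a local candidate each $s$ lies in at most $\min\{m,N\}$ windows. For a stationary candidate, $\min_tN_t>m$ because $3m+h\le T$. Lemma~\ref{lem:MPR}(ii) and \eqref{eq:esq} now give
\begin{equation}\label{eq:lin}
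\|\mathsf L\|_r\le C\big(\sqrt{r/m}+r^{1+2d}/m\big),\qquad r\ge2.
\end{equation}

\subsection{Proof of Proposition \ref{prop:one}(i)}

We shall show that
\begin{equation}\label{eq:Q}
\IP(|\mathsf Q|>C\tau/\nu)\le Cm^2Pe^{-x}\qquad\text{if } x\ge\log(em)\text{ and }\tau:=x^{1+2d}\le c\nu .
\end{equation}
This suffices. Take $\tau=c\nu\varepsilon$ with $c$ small. If $x<\log(em)$, the asserted bound exceeds one. Otherwise $1/N_0\le1/\nu\le c\varepsilon$, and the claim follows from \eqref{eq:bias}, \eqref{eq:Q} and Markov's inequality applied to \eqref{eq:lin}.

To prove \eqref{eq:Q}, assume $p\ge1$ and put
\begin{gather*}
L:=\log(ep),\qquad D:=p\tau,\qquad \ell_0:=\min\{m,N_0\},\qquad \kappa:=L^4e^{-ch/p},\\
\omega(\ell):=\sqrt{p\ell x}+\tau\sqrt{p\min\{p,\ell\}} .
\end{gather*}
Then $n^2=\ell_0N_0$, $\ell_0\le n\le N_0$, $\tau\le\ell_0$ and $L^8D\le cn$. The function $\omega$ is increasing and $\omega(\ell)/\ell$ is decreasing. Moreover,
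\begin{equation}\label{eq:om}
\omega(\ell)\le2\tau\sqrt{p\ell}\ \text{ for all }\ell,\qquad
\omega(\ell)\le CD\ \text{ if }\ell\le2D,\qquad
\omega(\ell)\le2\sqrt{D\ell}\ \text{ if }\ell\ge D .
\end{equation}

\textbf{Step 1: a good event.} For an interval $J$, let $J^+$ be $J$ extended by $p$ points to the left. With probability at least $1-Cm^2pe^{-x}$, the following bounds hold for all origins $s<t$ with $t-s\le\ell_0$ and all intervals $J$ of origins:
\begin{gather}
\|N_t\eta_t\|_\infty\le CL\,\omega(N_t),\qquad \|N_t\eta_t-N_s\eta_s\|_\infty\le CL\,\omega(t-s),\label{eq:G1}\\
\Big|\sum_{t\in J}\xi_t\Big|_2\le C(1+h/p)^2\omega(|J|),\label{eq:G2}\\
\sum_{l\in J^+}X_l^2\le C(|J|+p+\tau),\qquad \sum_{t\in J}e_t^2\le C(|J|+\tau).\label{eq:G3}
\end{gather}
The first bound in \eqref{eq:G1} is Lemma~\ref{lem:spec} with $q=p$ and $Y=X$. For the second, consider the products $X_{l-k}X_l$ that enter or leave the sum between times $s$ and $t$. Those that enter have $l\in(s,t]$ and $l-k\in I_t$. Those that leave have $l-k\in I_s\setminus I_t$ and $l\in I_s$. Lemma~\ref{lem:spec} covers the first group, and it covers the second after time reversal. For \eqref{eq:G2}, apply that lemma with $Y_{t+h}=e_t$, with $q=p+h$ and with $x+\log(q/p)$ in place of $x$. Finally, \eqref{eq:G3} follows from Lemma~\ref{lem:MPR}(ii) and \eqref{eq:esq}. The rest of the argument is deterministic and takes place on this event.

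\textbf{Step 2: regularity of the fitted filter.} By \eqref{eq:G1} and the monotonicity of $\omega(\ell)/\ell$,
\[
\|\eta_t\|_\infty\le CL\,\omega(N_0)/N_0\le CL\sqrt{D/N_0},\qquad \|\eta_t-\eta_s\|_\infty\le CL\,\omega(t-s)/N_0 .
\]
As $L^4D\le cN_0$, Lemma~\ref{lem:W}(iii) applies and gives
\begin{equation}\label{eq:u}
\|u_t\|_\infty\le C\kappa\sqrt{D/N_0},\qquad \|u_t-\dot u_t\|_\infty\le CL^5D/N_0 .
\end{equation}
Write $u_t-u_s$ as
\[
\big[W(\bar g_t+\eta_t)-W(\bar g_t+\eta_s)\big]+\big[W(\bar g_t+\eta_s)-W(\bar g_t)-W(\bar g_s+\eta_s)+W(\bar g_s)\big].
\]
We bound the first bracket through $DW$ and the second through $D^2W$. By Lemma~\ref{lem:G}, $\|\eta_s\|_\infty\|\bar g_t-\bar g_s\|_\infty\le CL\,\omega(N_0)(t-s)/N_0^2\le CL\,\omega(t-s)/N_0$. Therefore
\begin{equation}\label{eq:du}
\|u_t-u_s\|_\infty\le C\kappa\,\omega(t-s)/N_0 .
\end{equation}
By \eqref{eq:u}, the terms $b_t\cdot(u_t-\dot u_t)$ contribute at most $CL^5D/n$ to $\mathsf Q$. Now split the origins into at most $2m/\ell_0$ intervals of length at most $\ell_0$. Since $L^8D/n\le\tau/\nu$, it remains to show for each such interval $I$ that
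\begin{equation}\label{eq:goal}
\sum_{t\in I}\langle u_t\rangle_t^2+\Big|\sum_{t\in I}u_t\cdot\xi_t\Big|\le CL^8\,\frac{D\ell_0}{n}=CL^8D\sqrt{\ell_0/N_0}.
\end{equation}

\textbf{Step 3: the squared term.} For filters $y=(y_t)_{t\in I}$ supported on $[h,h+p)$, let $\tn y^2:=\sum_{t\in I}\langle y_t\rangle_t^2$. Cut $I$, from its left end, into blocks of length $\ell=2^i\le2\ell_0$; the last block may be shorter. If $y_t$ is constant on each block, then
\begin{equation}\label{eq:blk}
\tn y\le C\sqrt{\ell_0(1+p/\ell)}\,\max_t\|y_t\|_\infty .
\end{equation}
Indeed, by Parseval's identity a block $J$ contributes at most $\max_t\|y_t\|_\infty^2\sum_{l\in J^+}X_l^2$ to $\tn y^2$. If $p\le\ell_0$, each time point lies in at most $2+p/\ell$ of the sets $J^+$, and $\sum_{l\in I^+}X_l^2\le C\ell_0$. If $p>\ell_0$, there are at most $3\ell_0/\ell$ blocks, and each has $\sum_{l\in J^+}X_l^2\le Cp$.

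Let $u^{(i)}_t$ be the value of $u$ at the first point of the block of length $2^i$ that contains $t$. Thus $u^{(0)}=u$. Put
\[
i_*:=\lceil\log_2\ell_0\rceil,\qquad i_1:=\min\{i_*,\lceil\log_2p\rceil\},\qquad i_2:=\min\{i_*,\lceil\log_2D\rceil\}.
\]
For $i<i_1$, the bounds \eqref{eq:om}, \eqref{eq:du} and \eqref{eq:blk} give
\[
\tn{u^{(i)}-u^{(i+1)}}\le C\kappa\,\frac{\tau\sqrt{p2^i}}{N_0}\sqrt{\ell_0p/2^i}=C\kappa\,\frac D{N_0}\sqrt{\ell_0}.
\]
The same bound holds for $u^{(i_1)}-u^{(i_2)}$. This difference is either zero, or constant on blocks of length at least $p$ with supremum norm at most $C\kappa D/N_0$. As $i_1\le CL$, we obtain
\begin{equation}\label{eq:fine}
\tn{u-u^{(i_2)}}\le C\kappa L\,\frac D{N_0}\sqrt{\ell_0},\qquad \max_t\|u_t-u^{(i_2)}_t\|_\infty\le C\kappa\,\frac D{N_0}.
\end{equation}
Since $2^{i_2}\ge\min\{\ell_0,p\}$, the bounds \eqref{eq:u} and \eqref{eq:blk} give
\begin{equation}\label{eq:coarse}
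\tn{u^{(i_2)}}\le C\kappa\sqrt{D(\ell_0+p)/N_0}.
\end{equation}
Using $L^2D\le N_0$ and $\ell_0+p\le2n$, we conclude that $\tn u^2\le CL^8Dn/N_0=CL^8D\ell_0/n$.

\textbf{Step 4: the cross term.} By the Cauchy--Schwarz inequality and \eqref{eq:G3}, any $y$ satisfies
\begin{equation}\label{eq:CS}
\Big|\sum_{t\in I}y_t\cdot\xi_t\Big|\le C\sqrt{\ell_0}\,\tn y+C\ell_0\max_t\|y_t\|_\infty .
\end{equation}
By \eqref{eq:fine}, $u-u^{(i_2)}$ thus contributes at most $CL^5D\ell_0/N_0$. If $i_2=i_*$, then $\ell_0\le2D$. In that case \eqref{eq:u}, \eqref{eq:coarse} and \eqref{eq:CS} bound the contribution of $u^{(i_2)}$ by $CL^4D\sqrt{\ell_0/N_0}$.

If $i_2<i_*$, then $D\le2^{i_2}<\ell_0$, and we write
\[
u^{(i_2)}=u^{(i_*)}+\sum_{i=i_2}^{i_*-1}\big(u^{(i)}-u^{(i+1)}\big).
\]
Note that $\kappa(1+h/p)^2\le CL^4$. The filter $u^{(i_*)}$ is constant on $I$. By \eqref{eq:G2} and \eqref{eq:u}, it contributes at most $CL^4\sqrt{D/N_0}\sqrt{D\ell_0}$. By \eqref{eq:G2} and \eqref{eq:du}, the $i$th summand contributes at most
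\[
C\,\frac{\ell_0}{2^i}\cdot\frac{L^4\omega(2^i)^2}{N_0}\le CL^4\frac{\ell_0}{N_0}\Big(px+\frac{D^2}{2^i}\Big).
\]
We have $i_*\le Cx$ and $x^2\le\tau$, so these bounds sum to at most $CL^4D\ell_0/N_0$. This proves \eqref{eq:goal}.\qed

\subsection{Proof of Proposition \ref{prop:one}(ii)}

Constants may now depend on $P$ and $h$. The condition on $\varepsilon$ ensures that $N_0\ge C\ge h$. Put $V_t:=2e_t\langle u_t\rangle_t+\langle u_t\rangle_t^2$. By \eqref{eq:bias} and \eqref{eq:esq}, it suffices to show that $|\E V_t|\le C/N_0$ and
\begin{equation}\label{eq:V}
\IP\Big(\Big|\sum_t(V_t-\E V_t)\Big|>C(\sqrt{mx}+x^{1+2d})\Big)\le Ce^{-x},\qquad x\ge1.
\end{equation}

The fitted polynomial $\phi$ has no zeros in the closed unit disc; see \eqref{eq:zero}. Its coefficients are therefore dominated by those of $(1+z)^p$, and those of $1/\phi$ by those of $(1-z)^{-p}$. Hence $\|u_t\|_\infty\le C$ for all data. Combining this with Lemma~\ref{lem:W}(iii) gives, with $\zeta_t:=\max_k|\eta_{t,k}|$ and $U_t:=\sum_{0\le i<h+p}X_{t+h-i}^2$,
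\[
\|u_t\|_\infty\le C\min\{1,\zeta_t\},\qquad \|u_t-\dot u_t\|_\infty\le C\zeta_t^2,\qquad |V_t|\le C\min\{1,\zeta_t\}U_t .
\]
It follows that $\E V_t=2\E(e_t\langle\dot u_t\rangle_t)+O(\E\zeta_t^2U_t)$. The second term is $O(1/N_t)$ by Lemma~\ref{lem:MPR}(ii). The first is a bounded linear combination of the sums $N_t^{-1}\sum_l\Cov(X_{l-k}X_l,e_tX_{t+h-i})$, which are $O(1/N_t)$ by Davydov's inequality.

Let $N:=\min_tN_t$, and let $I$ be an interval of origins with $|I|\le N$, equal to the whole set of origins if $N\ge m$. The windows of these origins lie in an interval of length $2N$. Lemma~\ref{lem:MPR}(ii) gives $\|N\max_{t\in I}\zeta_t\|_r\le C(\sqrt{Nr}+r^{1+2d})$. Since
\[
\Big|\sum_{t\in I}V_t\Big|\le C|I|\max_{t\in I}\zeta_t+C\Big|\sum_{t\in I}(U_t-\E U_t)\Big|
\]
and also $|V_t|\le CU_t$, we obtain
\[
\Big\|\sum_{t\in I}(V_t-\E V_t)\Big\|_r\le C\sqrt{|I|r}+Cr^{2d}\min\{r,|I|\}.
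\]
If $N\ge m$, this proves \eqref{eq:V}. If $N<m$, the candidate is a local one. We cut the origins into blocks of length $N$ and apply Lemma~\ref{lem:block} with $q=N$, $\sigma=C\sqrt N$ and $\beta=C$. This gives \eqref{eq:V} again.\qed

\subsection{Proof of Theorem \ref{thm:low}}

\textbf{The basic process.} Fix a smooth function $\varrho$ with $0\le\varrho\le1/2$ that vanishes outside $(0,1/2)$ and has $a:=\int\varrho>0$. Let $Y_t$ be independent random signs with $\E Y_t=\varrho(t/T)$. Let $S_0$ be an independent fair sign, and define $(S_t)$ by $S_t=S_{t-1}Y_t$. This is a centred Markov chain with $\alpha(k)\le2^{-k}$, and
\[
\Cov(S_t,S_{t-k})=\prod_{i=0}^{k-1}\varrho\Big(\frac{t-i}T\Big)=\varrho(t/T)^k+O(k^22^{-k}/T),\qquad k\ge0.
\]
So Assumptions 1--5 hold with $\gamma_k(u)=\varrho(u)^{|k|}$. As $N\le T/4$, we have $R^\loc=1$ and $R^\stat=1+a^2$.

Let $\hat a_t$ and $\hat b_t$ be the stationary and the local coefficient, and put
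\[
F_t:=\frac{(X_{t+1}-\hat a_tX_t)^2}{1+\delta}-(X_{t+1}-\hat b_tX_t)^2 .
\]
The set $M_j$ favours the local class if and only if $\sum_{t+1\in M_j}F_t\ge0$. For $X=S$ we have $\hat a_t=t^{-1}\sum_{s=2}^tY_s$, $\hat b_t=N^{-1}\sum_{s=t-N+2}^tY_s$ and
\begin{equation}\label{eq:F}
F_t=\frac{1+\hat a_t^2-2\hat a_tY_{t+1}}{1+\delta}-1-\hat b_t^2+2\hat b_tY_{t+1}.
\end{equation}
In all three parts $m\le T/8$ (eventually, in (ii) and (iii)), so the local windows lie after time $T/2$. For (i) and (ii) we choose $\delta$ with $(1+a^2)/(1+\delta)=1-\Delta$.

\textbf{Part (i), the exponent $m\Delta^2$.} For $0\le\vartheta\le1/2$, let $\mathbb Q_\vartheta$ be the law obtained by changing $\E Y_s$ to $-\vartheta$ for $s\in M_3$. Under $\mathbb Q_\vartheta$,
\[
\|\hat a_t-aT/t\|_2\le C(T^{-1/2}+\vartheta m/T),\qquad \|\hat b_t\|_2^2\le\vartheta^2+1/N .
\]
In \eqref{eq:F}, write $Y_{t+1}$ as its mean plus a martingale difference. For any interval $J$ of origins with $J+1\subset M_3$, this gives
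\begin{equation}\label{eq:LLN}
\E_{\mathbb Q_\vartheta}\Big|\sum_{t\in J}\Big(F_t+\Delta-\frac{2a\vartheta}{1+\delta}\Big)\Big|\le Cm\Big(\vartheta^2+\frac mT+\frac1N+m^{-1/2}\Big).
\end{equation}
On $M_2$ the same bound holds with $\vartheta=0$ inside the formula. Take $\vartheta=(1+\delta)\Delta/a$, so that the right-hand side is at most $Cm\Delta/B$. For large $B$, with $\mathbb Q_\vartheta$-probability at least $1/2$, the sum of $F_t$ is negative on $M_2$ and positive on $M_3$. Thus $\mathbb Q_\vartheta(\cE)\ge1/2$. The Kullback--Leibler divergence of $\mathbb Q_\vartheta$ from $\IP$ is at most $m\vartheta^2$. By data processing it is at least $\mathbb Q_\vartheta(\cE)\log(1/\IP(\cE))-\log2$. Hence $\IP(\cE)\ge\frac14e^{-2m\vartheta^2}$.

\textbf{Part (i), the exponent $(m\Delta)^{1/(1+2d)}$.} Put $\ell:=\lceil(5m\Delta/a)^{1/(1+2d)}\rceil$, $A:=\ell^d$ and $t_0:=T+m-\ell$. For large $B$, the integer $\ell$ is large and at most $m/2$. Let $\sigma$ be independent of $S$, equal to $A$ with probability $e^{-\ell}$, and otherwise equal to the value $\sigma_0\in(0,1]$ for which $\E\sigma^2=1$. Put $X_t=\sigma S_t$ for $t_0<t\le T+m$ and $X_t=S_t$ elsewhere. The other rows of the array are left unchanged.

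The covariances are those of $S$, because the affected $S_t$ are independent fair signs, independent of all the others. We have $\E|X_t|^k\le1+e^{-\ell}\ell^{dk}\le1+d^{dk}(k!)^d$. For $k<\ell$, comparison with the process in which $\sigma=\sigma_0$ gives $\alpha(k)\le2^{-k}+3e^{-\ell}$. For $k\ge\ell$, past and future cannot both involve $\sigma$, so $\alpha(k)\le2^{-k}$. Hence the assumptions hold with constants depending only on $d$.

Use \eqref{eq:LLN} with $\vartheta=0$, together with Chebyshev's and Kolmogorov's inequalities. For large $B$, the data up to $t_0$ satisfy all of the following with probability at least $1/2$:
\begin{gather*}
\sum_{t+1\in M_2}F_t<0,\qquad \sum_{t=T}^{t_0-1}F_t\ge-2m\Delta,\\
|\hat a_{t_0}-a|\le C/B,\qquad \max_{i\le N}\Big|\sum_{t_0-i<s\le t_0}Y_s\Big|\le C\sqrt N .
\end{gather*}
Independently of these data, the event that $\sigma=A$ and $Y_s=-1$ for all $t_0<s\le T+m$ has probability $(2e)^{-\ell}$. Suppose that both events occur, and let $t_0<t<T+m$. Since $\ell A^2\le Cm\Delta\le CT/B$, we have $|\hat a_t-a|\le C/B$. The new lag-one products are negative and all $X_s^2\ge1$, so $-1\le\hat b_t\le C/\sqrt N\le C/B$. Therefore
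\[
F_t=A^2\Big(\frac{(1+\hat a_t)^2}{1+\delta}-(1+\hat b_t)^2\Big)\ge A^2\Big(\frac{2a}{1+a^2}-\frac CB\Big)\ge aA^2 .
\]
Also $F_{t_0}\ge-4A^2$. The last $\ell$ terms thus add up to at least $a\ell A^2/2\ge5m\Delta/2$, and $M_3$ favours the local class. Hence $\IP(\cE)\ge\frac12(2e)^{-\ell}$. Choosing the better of the two constructions proves (i).

\textbf{Part (ii).} Take $X=S$ and $\Delta=a^2m/(2T)$. Keeping $aT/t$ in place of $a$ in the derivation of \eqref{eq:LLN} gives
\[
\frac1m\sum_{t+1\in M_j}F_t=-\Delta+\frac{a^2}{1+\delta}\cdot\frac1m\sum_{t+1\in M_j}\Big(\frac{T^2}{t^2}-1\Big)+o_{\IP}(m/T).
\]
The average on the right is $(1+o(1))m/T$ for $j=2$ and $-(1+o(1))m/T$ for $j=3$. Since $1+\delta\to1+a^2<2$, the two sums have opposite signs with probability tending to one.

\textbf{Part (iii).} Take $X=S$ and $(1+a^2)/(1+\delta)=1+\Delta$, where $\Delta=(N-1)/N^2=\E\hat b_t^2$. For large $B$ this gives $\delta\ge0$. By \eqref{eq:F},
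\[
F_t=-\frac{2a}{1+\delta}Y_{t+1}+\big(\Delta-\hat b_t^2+2\hat b_tY_{t+1}\big)+O(|\hat a_t-a|).
\]
The last term contributes $o_{\IP}(\sqrt m)$ to each sum, since $m^{3/2}=o(T)$. The remaining sequence is stationary, centred and $N$-dependent. Its long-run variance is positive, because the bracket is a combination of products of two distinct signs and is orthogonal to every $Y_s$. The two normalised sums therefore converge jointly to independent centred normal variables, and $\IP(\cE)\to1/2$.\qed

\subsection{Proof of Theorem \ref{thm:YW}}

We use the notation of Section~\ref{sec:dec}; the condition on $\varepsilon$ forces $N\ge C$. By Lemma~\ref{lem:spec}, with probability at least $1-Cpe^{-x}$, we have $|\eta_t|_2\le C\varepsilon$ and $\|\eta_t\|_\infty\le C\varepsilon\log(ep)$. By Lemma~\ref{lem:G}, the sample matrix $\hat\Gamma$ then has smallest eigenvalue at least $c$. Let $\phi$ be the polynomial that belongs to $\bar g_t$. Subtracting the two systems of Yule--Walker equations gives $\hat\Gamma(\hat a-\bar a)=\Pi(\eta_t\phi)$. The right-hand side has Euclidean norm at most $\|\phi\|_\infty|\eta_t|_2\le C\varepsilon$. For the second assertion, take $x=6\log T$ and apply a union bound and the Borel--Cantelli lemma.\qed

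\section{Lemmas regarding the forecast filter}\label{app:filter}

Let $\cG$ be the convex set of functions with real coefficients $g_k=g_{-k}$ such that $|g_k|\le C_*e^{-c_*|k|}$ and $g\ge\pi m_f$ on the unit circle. The constants $c_*$ and $C_*$ are those of the covariance bounds at the start of Appendix~\ref{app:main}.

\begin{lem}\label{lem:G}
If $N_0\ge C$, then $g_\theta$ and $\bar g_t$ belong to $\cG$. Moreover,
\[
|\bar g_{t,k}-g_{\theta,k}|\le C\Big(\frac1{N_0}+M_f'\frac{m+h}T\Big),\qquad \|\bar g_t-\bar g_s\|_\infty\le C\frac{|t-s|}{N_0}.
\]
\end{lem}

\begin{proof}
Let $\tilde g$ have as coefficients the averages of $\gamma_k(u)$ over $[(t-N_t)/T,t/T]$. Both $\tilde g$ and $g_\theta$ are averages of $2\pi f(u,\cdot)$, so they are at least $2\pi m_f$. By Assumptions 1 and 4,
\[
|\bar g_{t,k}-\tilde g_k|\le C/T+C|k|e^{-c|k|}/N_t\le C/N_t .
\]
The same difference is also at most $Ce^{-c|k|}$. Hence $\|\bar g_t-\tilde g\|_\infty\le C\log N_t/N_t$, and $\bar g_t\in\cG$. The endpoints of the averaging intervals for $\tilde g$ and $g_\theta$ differ by at most $(2m+h)/T$, which gives the first inequality. For the second, note that moving the origin by one step adds or removes covariances of total absolute value at most $C$, and changes $N_t$ by at most one.
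\end{proof}

\begin{lem}\label{lem:W}
The following hold uniformly in $g\in\cG$ and $p,h\ge1$, with $L=\log(ep)$.
\begin{itemize}
\item[(i)] $|\phi_j|+|\psi_j|+|W(g)_j|\le Ce^{-cj}$.
\item[(ii)] If $|b_j|\le Ce^{-cj}$, then $b\cdot DW(g)[\eta]=\sum_{|k|\le p}\beta_k\eta_k$ with $|\beta_k|\le Ce^{-c(h+|k|)}$.
\item[(iii)] For continuous $\eta$ with $\|\eta\|_\infty\le c/L$, the filter $W(g+\eta)$ is well defined. In the operator norms induced by $\|\cdot\|_\infty$,
\[
\|DW(g+\eta)\|\le CL^2e^{-ch/p},\qquad \|D^2W(g+\eta)\|\le CL^3e^{-ch/p}.
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $\Gamma\ge\pi m_f$. Let $E_s:=\mathrm{diag}(e^{sj})$. For small $|s|$,
\[
\|E_s\Gamma E_s^{-1}-\Gamma\|\le\sum_k|g_k|(e^{|sk|}-1)\le\pi m_f/2 .
\]
So $E_s\Gamma^{-1}E_s^{-1}$ is bounded, and $|(\Gamma^{-1})_{ij}|\le Ce^{-c|i-j|}$. Hence $|\phi_j|\le Ce^{-cj}$.

Let $|z_0|\le1$ and write $\phi(z)=\phi(z_0)+(z-z_0)\chi(z)$, so that $|\chi|_2\le\sum_jj|\phi_j|\le C$. Let $\|\cdot\|_g$ be the norm of $L^2(g\,d\lambda/2\pi)$. By the Yule--Walker equations, $z\chi$ is orthogonal to $\phi$ in this space. As $\phi-z\chi=\phi(z_0)-z_0\chi$, we get
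\begin{equation}\label{eq:zero}
\|\phi\|_g^2+\|\chi\|_g^2\le\big(|\phi(z_0)|\sqrt{g_0}+\|\chi\|_g\big)^2 .
\end{equation}
This is the classical proof that $\phi(z_0)\ne0$, and it also applies when $g$ is a non-zero periodogram. For $g\in\cG$ we have $\|\phi\|_g^2\ge\pi m_f$, so $|\phi(z_0)|\ge c$. Since $\phi'$ is bounded on a larger disc, $|\phi|\ge c_1>0$ on $|z|\le e^c$. Cauchy's estimates give the bound for $\psi$, and the bound for $W(g)$ follows by convolution.

(ii) The derivative of $\phi$ in the direction $z^k$ is $-v$, where $v:=\Gamma^{-1}\Pi(z^k\phi)$. By the bounds in (i), $|v_j|\le Ce^{-c|j-k|}$. Differentiating $W$ gives
\[
DW(g)[z^k]=-v\,[\psi]_{<h}+\phi\,[\psi^2v]_{<h}.
\]
Its $j$th coefficient is thus at most $Ce^{-c|j-k|}$ in absolute value, and it vanishes for $j<h$. Multiply by $b_j$ and sum over $j\ge h$.

(iii) We first show that
\begin{equation}\label{eq:inv}
\|\Gamma^{-1}\Pi r\|_\infty\le CL\|r\|_\infty
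\end{equation}
for continuous $r$. With $y=r/g$ we have $\Gamma^{-1}\Pi r=\Pi y+\Gamma^{-1}\Pi\big(g(y-\Pi y)\big)$. The bound on the Lebesgue constant gives $\|\Pi y\|_\infty\le CL\|y\|_\infty$. The coefficients of $\Pi(g(y-\Pi y))$ have absolute sum at most $\sum_{i\in[1,p]}\sum_{j\notin[1,p]}|g_{i-j}||y_j|\le C\|y\|_\infty$. As $\Gamma^{-1}$ is bounded on $\ell^1$, \eqref{eq:inv} follows.

Let $\eta$ be complex-valued with $\|\eta\|_\infty<2c/L$. The polynomial for $g+\eta$ is $\phi_\eta=\phi-v$, where $v=\Gamma^{-1}\Pi(\eta(\phi-v))$. For small $c$, \eqref{eq:inv} shows that this equation has a unique solution. It is given by a Neumann series, is holomorphic in $\eta$, and satisfies $\|v\|_\infty\le c_1/8$. Since $v$ has degree at most $p$, we have $|v(z)|\le|z|^p\|v\|_\infty$ for $|z|\ge1$. Hence $|\phi_\eta|\ge c_1/2$ on $|z|\le e^{c/p}$. For $|z|=1$, Cauchy's formula gives
\[
\big|[1/\phi_\eta]_{\ge h}(z)\big|=\bigg|\frac1{2\pi i}\oint_{|\zeta|=e^{c/p}}\frac{(z/\zeta)^h}{\phi_\eta(\zeta)(\zeta-z)}\,d\zeta\bigg|\le CLe^{-ch/p}.
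\]
So $\eta\mapsto W(g+\eta)-1$ is holomorphic and bounded by $CLe^{-ch/p}$ on the ball of radius $2c/L$. Cauchy's estimates on the ball of half this radius give the claim.
\end{proof}

\section{Concentration inequalities}\label{app:conc}

This appendix uses only Assumption~2, $\E X_t=0$ and $\|X_t\|_r\le Cr^d$. These properties are preserved by time reversal. We rely on three published results about a centred real sequence $(Z_j)$ with geometrically decaying strong mixing coefficients. Stationarity is not required for any of them.

\begin{itemize}
\item[(F1)] If $\sup_j\IP(|Z_j|>y)\le\exp(1-y^{1/\vartheta})$ for some $\vartheta>0$ and all $y>0$, then for $k\ge4$ and $y>1$,
\[
\IP\Big(\max_{i\le k}\Big|\sum_{j\le i}Z_j\Big|\ge y\Big)\le k\exp\big(-y^{1/(1+\vartheta)}/C\big)+2\exp\big(-y^2/(Ck)\big).
\]
Here $C$ depends only on $\vartheta$ and the mixing rate \citep[Theorem~1 and Remarks~1 and~3]{MPR}.
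\item[(F2)] $\|\sum_{j\le k}Z_j\|_4\le C\sqrt k\max_j\|Z_j\|_8$, with $C$ depending only on the mixing rate \citep[a consequence of Theorem~2.1]{Rio}.
\item[(F3)] Let $Z$ be real and square integrable, and let $\mathcal A$ be a $\sigma$-field. Using an independent uniform variable, one can construct a copy $Z^*$ of $Z$, independent of $\mathcal A$, with $\E|Z-Z^*|\le C\alpha(\mathcal A,\sigma(Z))^{1/2}\|Z\|_2$ \citep{DP}.
\end{itemize}

\begin{lem}\label{lem:MPR}
Let $J$ be an interval, $|c_s|\le1$, $r\ge2$ and $k\ge0$. Then
\begin{itemize}
\item[(i)] $\big\|\sum_{s\in J}c_sX_s\big\|_r\le C\sqrt{|J|}\,r^d\min\{r,|J|\}^{1/2}$;
\item[(ii)] $\big\|\max_{J'}\big|\sum_{s\in J'}c_s(X_sX_{s-k}-\E X_sX_{s-k})\big|\big\|_r\le C(k+1)\big(\sqrt{|J|r}+r^{1+2d}\big)$, where the maximum is over subintervals $J'$ of $J$.
\end{itemize}
\end{lem}

\begin{proof}
For $y\ge C\sqrt k$, the factor $k$ in (F1) can be absorbed in the exponential. Integrating shows that the maximal partial sum has $L^r$ norm at most $C(\sqrt{kr}+r^{1+\vartheta})$. With $\vartheta=d$, this gives (i) for $r\le|J|$. For $r>|J|$ use the triangle inequality. For (ii), split $J$ into residue classes modulo $k+1$. Along each class the products are geometrically mixing, uniformly in $k$, and we take $\vartheta=2d$.
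\end{proof}

\begin{lem}\label{lem:block}
Let $q\ge1$ and $0<\beta\le\sigma\le\beta q$. Let $Z_1,\dots,Z_k$ be centred, with $Z_j$ a function of the $X_s$ with $|s-s_0-jq|\le3q$, for some fixed $s_0$. Suppose that
\[
\|Z_j\|_r\le\sigma\sqrt r+\beta r^{2d}\min\{r,q\},\qquad r\ge2.
\]
Then $\IP\big(|\sum_jZ_j|>C(\sigma\sqrt{kx}+\beta x^{1+2d})\big)\le Ce^{-x}$ for all $x\ge1$.
\end{lem}

\begin{proof}
We may assume that the $Z_j$ are real. Put $y:=x+\log k$ and $\ell:=\lceil C_1(1+y/q)\rceil$, with a large constant $C_1$. Add the $Z_j$ in consecutive groups of $\ell$ to obtain $B_1,\dots,B_{k'}$. Let
\[
s:=C\sigma\sqrt{\min\{\ell,k\}},\qquad b:=C\beta y^{2d},
\]
so that $k's^2\le Ck\sigma^2$. By (F2), $\|B_i\|_4\le s$. We claim that
\begin{equation}\label{eq:B}
\|B_i\|_r\le s\sqrt r+br,\qquad 2\le r\le6y .
\end{equation}
If $y\le q$, then $\ell\le C$ and \eqref{eq:B} follows from the triangle inequality. If $y>q$, then $\ell\le Cy/q$. Using $\sigma\le\beta q$ and $2d\ge1$, we get $\|B_i\|_r\le C\beta yr^{2d}\le br$.

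We treat odd and even $i$ separately. Groups of the same parity are at least $C_1y$ time units apart. Applying (F3) successively gives independent copies $B_i^*$ with $\E|B_i-B_i^*|\le Ce^{-y}s$. Hence $\sum_i|B_i-B_i^*|\le s\sqrt{k'}$ outside an event of probability at most $Ce^{-x}$.

Let $r$ be an even integer with $x\le r\le x+2$, and let $0<\lambda\le c/b$. For $3\le j\le r$ we have $|\E B_i^j|\le\|B_i\|_4^2\|B_i\|_{2(j-2)}^{j-2}$. By \eqref{eq:B},
\[
1+\sum_{j=2}^r\frac{\lambda^j|\E B_i^j|}{j!}\le1+\lambda^2s^2\sum_{j\ge0}\frac{\lambda^j(s\sqrt{2j}+2bj)^j}{j!}\le1+C\lambda^2s^2e^{C\lambda^2s^2}\le e^{C\lambda^2s^2}.
\]
Expanding the $r$th power and using independence gives $\E(\sum_iB_i^*)^r\le r!\,\lambda^{-r}e^{Ck'\lambda^2s^2}$. With $\lambda=\min\{c/b,\sqrt{r/(k's^2)}\}$, we obtain
\[
\Big\|\sum_iB_i^*\Big\|_r\le C(\sigma\sqrt{kx}+\beta xy^{2d}).
\]
If $x\ge\log k$, then $y\le2x$. Otherwise $\beta xy^{2d}\le C\sigma\sqrt{kx}$. Markov's inequality completes the proof.
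\end{proof}

\begin{lem}\label{lem:spec}
Let $q\ge1$, let $J$ be an interval and let $I\subset\mathbb Z$. Let $Y_s=\sum_{i=0}^qw_{s,i}X_{s-i}$ with non-random $|w_{s,i}|\le Ce^{-ci}$, and put
\[
c_j:=\sum_{s\in J,\ s-j\in I}\big(Y_sX_{s-j}-\E Y_sX_{s-j}\big),\qquad0\le j\le q .
\]
For $x\ge1$, let $\Omega:=\sqrt{q|J|x}+x^{1+2d}\sqrt{q\min\{q,|J|\}}$. With probability at least $1-Cqe^{-x}$,
\[
|c|_2\le C\,\Omega,\qquad\Big\|\sum_{|j|\le q}c_{|j|}z^j\Big\|_\infty\le C\log(eq)\,\Omega .
\]
\end{lem}

\begin{proof}
Cut $J$ into blocks $B$ of length $q$, the last of which may be shorter. Let $B^+$ be $B$ extended by $q$ points to the left, and define
\[
H_B(z):=\Big(\sum_{s\in B}Y_sz^s\Big)\Big(\sum_{l\in B^+\cap I}X_lz^{-l}\Big),\qquad H:=\sum_B(H_B-\E H_B).
\]
Then $H$ is a trigonometric polynomial of degree at most $2q$, and $H_j=c_j$ for $0\le j\le q$. Lemma~\ref{lem:MPR}(i) and the Cauchy--Schwarz inequality give
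\[
\|H_B(z)\|_r\le C\sqrt{q|B|}\,r^{2d}\min\{r,q\},\qquad |z|=1.
\]
Apply Lemma~\ref{lem:block} with $\sigma=\beta=C\sqrt{q\min\{q,|J|\}}$ and $k=\lceil|J|/q\rceil$. For each $z$, it gives $|H(z)|\le C\Omega$ with probability at least $1-Ce^{-x}$. By Bernstein's inequality for trigonometric polynomials, $\|H\|_\infty$ is at most twice the maximum of $|H|$ over $Cq$ equally spaced points. A union bound yields $\|H\|_\infty\le C\Omega$. The two claims follow from Parseval's identity and the bound on the Lebesgue constant.
\end{proof}

\end{document}
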